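\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aw}{\mathcal{A}_{\mathrm{w}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Du}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the asymptotic regularity of the 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The asymptotic regularity conjecture asserts that, for a time-independent force, all solutions on the weak global attractor of the 3D Navier-Stokes equations (NSE) are regular. We prove that a single backward discretely self-similar solution of the unforced equations, with the natural decay, makes this conjecture false for an open set of forces, some of which are trigonometric polynomials. For these forces the attractor carries a solution that blows up, and it is not even contained in $L^3$. Blow-up through such a profile has recently been announced by Alp\"oge and Buckmaster. Its existence is our only hypothesis.
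\end{abstract}

\section{Introduction}

The permanent regime of a fluid driven by a time-independent force is described by a global attractor. For the 3D NSE, Foias and Temam \cite{FT} constructed such an object in the weak topology of the energy space. This weak global attractor $\Aw$ is made of the Leray-Hopf solutions that exist and stay bounded for all positive and negative times. Its regular part is weakly open and dense. If every solution on $\Aw$ is regular, then $\Aw$ is bounded in $H^1$, attracts strongly, and has finite dimension \cite{CF,CFT,FT}. Following Ball \cite{B}, Cheskidov and Foias \cite{CF} and Rosa \cite{R} showed that strong continuity of these solutions already gives strong attraction.

The statement that all solutions on $\Aw$ are regular is the \emph{asymptotic regularity conjecture} (see \cite{FRT}). It would follow from global regularity, but it appears to be much weaker. A solution on $\Aw$ has an infinite past, whereas a singularity produced by carefully prepared data may be only a transient. For example, without a force $\Aw=\{0\}$, whether or not some solutions blow up. Attractors carrying singular solutions were found in \cite{CF} for a tridiagonal model, at parameters far from the three-dimensional scaling. For the NSE themselves we know of no earlier result that leads from a singularity to a singular attractor.

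The question has become concrete. Blow-up with a smooth force was obtained by OpenAI \cite{O}, and the proof was simplified by Lei and Ren \cite{LR}. That force depends on time, so the result does not concern the autonomous system. In addition, it is reported in \cite[Section 1.3]{LR} that Alp\"oge and Buckmaster have announced Type I blow-up for the unforced equations, through a backward discretely self-similar profile.

We show here that such a singularity cannot remain a transient. If the unforced equations on $\R^3$ have a nonzero discretely self-similar solution with $|U(x,t)|\le C/(|x|+\sqrt{-t})$, then on every periodic cube there is an open set of time-independent forces for which a solution on $\Aw$ blows up and $\Aw\not\subset L^3$ (Theorem~\ref{t:main}). Thus the conjecture fails, and it fails for generic forces as well, although the self-similar solution may have any finite number of unstable directions.

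We emphasize what is not proved. We know the announcement only through the report in \cite{LR} and have not checked it, so the existence of $U$ is kept as an explicit hypothesis. Also, our singular solutions lose no energy, and the existence of a strong global attractor remains open.

The construction rests on a simple observation. Any smooth velocity field can be held in place by a steady force. We take a field close to $U(\cdot,-1)$ and put it in a quiet layer of a much larger unstable shear flow. Along the unstable manifold of the resulting steady state, the fluid in that layer is translated almost rigidly, and the translation can be made to follow nearly any prescribed path (Section~\ref{s:shear}). Seen from the fluid, the force is carried away, and the field is left to evolve freely. We also let the path stop at finitely many auxiliary forces. The lengths of these stops are the parameters that cancel the unstable directions of $U$ (Section~\ref{s:sing}). They are coordinates on the attractor of one fixed force, which is why the set of forces is open.

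Several ingredients are borrowed. Sweeping a region with a fast flow recalls Coron's return method \cite{C}, although no time-dependent control is available here. The long-wave instability of periodic shear flows goes back to Meshalkin and Sinai \cite{MS}, and our use of inviscid modes at small viscosity is in the spirit of \cite{G,SF}. Removing unstable directions by a topological argument is standard in blow-up theory \cite{MZ}, and a related gluing scheme for the NSE appears in \cite{ABC}.

\section{The weak global attractor}

\subsection{Functional setting}

Let $\T_\ell=(\R/2\pi\ell\mathbb{Z})^3$. Let $H$ and $V$ be the spaces of divergence-free fields of zero mean in $L^2(\T_\ell)^3$ and $H^1(\T_\ell)^3$. We denote by $P$ the Leray projector, on $\T_\ell$ or on $\R^3$, and write
\[
\{v,w\}=v\cdot\nabla w+w\cdot\nabla v,\qquad (\dv F)_i=\partial_jF_{ij}.
\]
For a time-independent $g\in H$ we consider
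\begin{equation}\label{NSE}
\partial_tu-\nu\Delta u+P(u\cdot\nabla u)=g .
\end{equation}
A Leray-Hopf solution is a weak solution, weakly continuous in $H$ and locally square integrable in $V$, that satisfies the energy inequality from almost every initial time. It is regular on an interval if it is continuous there with values in $V$. By \cite{CF,FT},
\[
\Aw=\{u(0):\ u \text{ is a Leray-Hopf solution on } \R,\ \text{bounded in } H\}.
\]
The scalings $u\mapsto\alpha u(\lambda x,\alpha\lambda t)$ take any pair $(\nu,\ell)$ to any other. In the proofs we therefore set $\nu=1$ and choose $\ell$ as we please.

The inequalities
\begin{equation}\label{e:sob}
\|v\|_6\le C\|v\|_{H^1},\qquad \|v\|_\infty+\|\nabla v\|_3\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}
\end{equation}
hold on $\R^3$, and on $\T_\ell$ uniformly in $\ell\ge1$. For $\gamma>0$ and functions defined for $t<0$, put
\[
\|f\|_{L^2_\gamma}=\|e^{-\gamma t}f\|_{L^2_tL^2_x},\qquad
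\|w\|_{\Y}=\|e^{-\gamma t}w\|_{L^\infty_tH^1_x}+\|e^{-\gamma t}w\|_{L^2_tH^2_x}.
\]
By \eqref{e:sob}, $\|\nabla(v\otimes w)\|_{L^2_\gamma}\le C\|v\|_\Y\|w\|_\Y$.

\subsection{The main result}

\begin{definition}\label{d:U}
A self-similar singularity is a nonzero smooth solution $U$ of the unforced NSE with $\nu=1$ on $\R^3\times(-\infty,0)$ such that, for some $\mu\in(0,1)$, some orthogonal matrix $Q$, and some $C$,
\[
U(x,t)=\mu Q^{-1}U(\mu Qx,\mu^2t),\qquad |U(x,t)|\le\frac{C}{|x|+\sqrt{-t}}.
\]
\end{definition}

When $Q=I$, the bound is automatic if $U\in C((-\infty,0);L^p)$ for some $3\le p<\infty$ \cite{CW}. Such solutions do not exist if they are required to be invariant under all scalings \cite{NRS,T}.

\begin{theorem}\label{t:main}
Suppose that a self-similar singularity exists, and let $\nu,\ell>0$. Then there is a nonempty open set of forces $g\in H$ for which \eqref{NSE} has a Leray-Hopf solution $u$ on $\R$, bounded in $H$, with the following properties.
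\begin{enumerate}
\item[(a)] $u$ is regular on $(-\infty,0)$ and tends in $V$ to a steady state as $t\to-\infty$.
\item[(b)] $0<\limsup_{t\to0-}|t|^{1/4}\|\nabla u(t)\|_2<\infty$.
\item[(c)] $u(0)\notin L^3$.
\end{enumerate}
In particular, for these forces $\Aw$ carries a singular solution and $\Aw\not\subset V$.
\end{theorem}

\begin{corollary}
If $\Aw\subset V$ for a dense set of forces in $H$, for instance for all trigonometric polynomials, then there is no self-similar singularity.
\end{corollary}

\section{Perturbations of a self-similar singularity}\label{s:sing}

Fix $U$ as in Definition~\ref{d:U}. Interior regularity for bounded solutions \cite{S} and scaling give
\begin{equation}\label{e:U}
|\nabla^kU|\le C_k(|x|+\sqrt{-t})^{-1-k},\qquad\text{hence}\qquad \|\nabla U(t)\|_2\le C|t|^{-1/4}.
\end{equation}
Moreover $\partial_tU-\Delta U+P(U\cdot\nabla U)=0$, because the time averages of the left side are harmonic and belong to $L^6$.

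\subsection{Stability up to finitely many directions}

Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields on $\R^3$, and let $\dot V\subset L^6$ be its completion in the norm $\|\nabla v\|_2$. Put $I_n=[-\mu^{2n},-\mu^{2n+2}]$ for $n\ge0$. Given $0<\beta<1/12$, let $\X$ be the space of $\dot V$-valued functions on $[-1,0)$, and $\F$ the space of vector fields, with finite norms
\[
\|\varphi\|_\X=\sup_n\mu^{2\beta n}\big(\|\nabla\varphi\|_{L^\infty(I_n;L^2)}+\|\nabla^2\varphi\|_{L^2(I_n;L^2)}\big),\qquad
\|f\|_\F=\sup_n\mu^{2\beta n}\|f\|_{L^2(I_n;L^2)}.
\]
Thus $\|\nabla\varphi(t)\|_2\le C|t|^{-\beta}\|\varphi\|_\X$, which is of lower order than \eqref{e:U}. The operators
\[
\Ht\xi(t)=e^{(t+1)\Delta}\xi,\qquad \Du f(t)=\int_{-1}^te^{(t-s)\Delta}Pf(s)\,ds
\]
are bounded from $\dot V$ and from $\F$ to $\X$, by the energy estimate for the heat equation and $\beta>0$.

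\begin{lemma}\label{l:codim}
There are $\beta\in(0,1/12)$, a finite-dimensional space $Z\subset\mathcal V$, an open ball $\mathcal O\subset\X$ centered at $0$, and a smooth map $b\mapsto(\varphi(b),\Phi(b))$ from $\mathcal O$ to $\X\times Z$, vanishing at $0$ and with bounded first and second derivatives, such that
\begin{equation}\label{e:phi}
\varphi+\Du\big(\{U,\varphi\}+\varphi\cdot\nabla\varphi\big)+\Ht\Phi=b.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\Phi'(0)\Ht z=z$ for $z\in Z$, and $\Phi(b-\Ht\Phi(b))=0$ for small $b$.
\item[(b)] If $b_k=\Ht\xi_k\in\mathcal O$, and $d_k$ is bounded in $\X$ and tends to $0$ in distributions, then $\Phi'(b_k)d_k\to0$.
\end{enumerate}
\end{lemma}

For $b=\Ht\xi+\Du f$, equation \eqref{e:phi} says that $U+\varphi$ solves the NSE with force $f$ and with the value $U(-1)+\xi-\Phi(b)$ at $t=-1$.

\begin{proof}
For $t\in I_0$ put $\varphi_n(x,t)=\mu^nQ^{-n}\varphi(\mu^nQ^nx,\mu^{2n}t)$, and rescale forces in the same way with the factor $\mu^{3n}$. This leaves $U$ invariant and turns the norms on $I_n$ in the definitions of $\X$ and $\F$ into norms on $I_0$, multiplying them by $\mu^{n/2}$. So $\X$ and $\F$ consist of the sequences that are $O(\theta^n)$, where $\theta=\mu^{1/2-2\beta}<1$. Using \eqref{e:U} and $\|\varphi\cdot\nabla\psi\|_2\le\|\varphi\|_6\|\nabla\psi\|_3$ on $I_0$, we get
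\[
\|\{U,\varphi\}\|_\F\le C\|\varphi\|_\X,\qquad \|\varphi\cdot\nabla\psi\|_\F\le C\|\varphi\|_\X\|\psi\|_\X .
\]

Let $E$ be the solution operator in $\dot V$ of $\partial_t\psi-\Delta\psi+P\{U,\psi\}=0$ across $I_0$. If the data tend weakly to zero, then the solutions tend to zero in $L^2(I_0;H^1_{\rm loc})$ by the Aubin-Lions lemma. Since $U$ is small in $L^\infty$ and $\nabla U$ is small in $L^3$ outside large balls, $\{U,\psi\}\to0$ in $L^2(I_0;L^2)$. Hence $E$ differs from the heat operator by a compact operator. It follows that
\[
M=DE,\qquad\text{where}\quad D\psi=\mu Q^{-1}\psi(\mu Q\,\cdot),
\]
has essential spectral radius at most $\|D\|=\mu^{1/2}$. Choose $\beta$ so that $M$ has no spectrum on the circle of radius $\theta>\mu^{1/2}$. The spectral projection $\Pi$ for the exterior of this circle has finite rank. By density, there is $Z\subset\mathcal V$ that $\Pi$ maps bijectively onto its range.

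We claim that $J(\varphi,z)=\varphi+\Du\{U,\varphi\}+\Ht z$ is an isomorphism from $\X\times Z$ to $\X$. The equation $J(\varphi,z)=b$ means that $\psi=\varphi-b$ solves the linearized equation with force $-\{U,b\}$ and $\psi(-1)=-z$. The values $y_n=\psi_n(-1)$ obey
\[
y_{n+1}=My_n+r_n,\qquad \|r_n\|_{\dot V}\le C\theta^n\|b\|_\X .
\]
We have $\psi\in\X$ if and only if $y_n=O(\theta^n)$, and this holds if and only if $\Pi y_0=-\sum_{n\ge0}M^{-n-1}\Pi r_n$. This condition determines $z$ uniquely, which proves the claim.

The inverse function theorem now gives \eqref{e:phi} and (a). Take $\mathcal O$ so small that $J+\Du\{\varphi^*,\cdot\}$ is uniformly invertible whenever $\|\varphi^*\|_\X\le\sup_{\mathcal O}\|\varphi(b)\|_\X$.

For (b), the pairs $(\psi_k,z_k)=(\varphi'(b_k)d_k,\Phi'(b_k)d_k)$ are bounded and satisfy
\[
J(\psi_k,z_k)+\Du\{\varphi(b_k),\psi_k\}=d_k .
\]
The time derivatives of $\varphi(b_k)$ are bounded in each $L^2(I_n;L^2)$. So along a subsequence $\varphi(b_k)\to\varphi^*$ strongly in $L^2_{\rm loc}$, while $(\psi_k,z_k)\to(\psi,z)$ weakly. In the limit $J(\psi,z)+\Du\{\varphi^*,\psi\}=0$, and hence $z=0$.
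\end{proof}

\subsection{Steering with a translated force}

Next we show that the obstruction $\Phi$ can be controlled by moving one fixed force along a line.

\begin{lemma}\label{l:steer}
There are $h\in\mathcal V$, $r>0$, and a continuous family of paths $Y_z\in L^2(-1,0)$, indexed by $z\in Z$ with $|z|\le r$, such that the following holds. Put
\[
g_0=-\Delta h+h\cdot\nabla h,\qquad b_z=\Ht(h-U(-1))+\Du\big[g_0(\cdot+Y_z(t)e_3)\big].
\]
Then $b_z\in\frac12\mathcal O$ and $|\Phi(b_z)-z|\le r/2$.
\end{lemma}

\begin{proof}
The space $\Delta\mathcal V$ is dense in $\dot V$, since a field orthogonal to it is biharmonic and lies in $L^6$. By Lemma~\ref{l:codim}(a), we can thus find $h_1,\dots,h_m\in\mathcal V$ such that the vectors $k_i=\Phi'(0)\Ht(-\Delta h_i)$ form a basis of $Z$. Put $h_{m+i}=-h_i$ and $k_{m+i}=-k_i$. For small $\eta>0$, take $h_0\in\mathcal V$ with $\|h_0-U(-1)\|_{\dot V}\le\eta$. For large $R$, set
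\[
h^\circ=h_0+\eta\sum_{i=1}^{2m}h_i(\cdot-iRe_3),\qquad h=h^\circ-\Phi\big(\Ht(h^\circ-U(-1))\big).
\]
Then $b_*=\Ht(h-U(-1))$ satisfies $\Phi(b_*)=0$, and $\|b_*\|_\X\le C\eta$ uniformly in $R$.

The translate $g_i=g_0(\cdot+iRe_3)$ equals $-\eta\Delta h_i+\eta^2h_i\cdot\nabla h_i$ plus a remainder that is bounded in $H^1$ and whose support goes to infinity as $R\to\infty$. By Lemma~\ref{l:codim}(b),
\[
\Phi'(b_*)\Ht Pg_i=\eta k_i+O(\eta^2)+o(1)\qquad\text{as } R\to\infty .
\]
For $z=\sum_{i\le m}z_ik_i$ put $c_i=z_i^+/\eta$ and $c_{m+i}=z_i^-/\eta$. Fixing first $\eta$ and then $R$, we obtain $b_*\in\frac14\mathcal O$ and
\[
\Big|\sum_{i=1}^{2m}c_i\,\Phi'(b_*)\Ht Pg_i-z\Big|\le\frac{|z|}8 .
\]

Starting at $t=-1$, let $Y_z$ take the value $iR$ during a time $c_i$, for $i=1,\dots,2m$ in turn. After that let $Y_z(t)=\kappa t$. Write $b_z=b_*+p_z+p_z'$, where $p_z$ comes from the stops and $p_z'$ from the last leg. We have $\|p_z\|_\X\le C|z|$. The quotient $(p_z-\sum c_i\Ht Pg_i)/|z|$ is bounded in $\X$ and tends to zero in distributions as $z\to0$. Applying Lemma~\ref{l:codim}(b) again, we can fix $r$ so small that $b_*+p_z\in\frac13\mathcal O$ and $|\Phi(b_*+p_z)-z|\le r/4$ for $|z|\le r$.

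Finally, the Fourier transform of $p_z'(t)$ at the frequency $\xi$ is bounded by
\[
|\hat g_0(\xi)|\min\big(1,2/(\kappa|\xi_3|)\big).
\]
So $p_z'\to0$ in $L^\infty_tH^2_x$ as $\kappa\to\infty$, uniformly in $z$, and it remains to take $\kappa$ large.
\end{proof}

\section{Unstable shear flows}\label{s:shear}

For a smooth $2\pi$-periodic function $S(y_3)$ and $0\le\varepsilon\le1$, let
\[
\mathcal G_\varepsilon v=P(S\partial_1v+S'v_3e_1)-\varepsilon\Delta v .
\]
This is the Navier-Stokes operator with viscosity $\varepsilon$, linearized at the shear flow $Se_1$. It acts on divergence-free fields of zero mean on $\T_N$, where $N$ is a positive integer.

\subsection{Growing modes}

\begin{lemma}\label{l:modes}
For every $\gamma_0>0$ there are a profile $S$ of zero mean that vanishes on $[-1,1]$, and an infinite bounded set $\Lambda\subset\{\re\lambda\ge3\gamma_0\}$, with the following property. For each $\lambda\in\Lambda$ there is a smooth field $m_\lambda$ on some $\T_N$ such that
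\[
(\lambda+\mathcal G_0)m_\lambda=0,\qquad m_\lambda(0)=\lambda e_3 .
\]
\end{lemma}

\begin{proof}
Let $S\ne0$ be even, of zero mean, and equal to zero on $[-1,1]$. For $\im c>0$ solve Rayleigh's equation
\[
\big((S-c)^2\phi'\big)'=k^2(S-c)^2\phi,\qquad \phi(0)=1,\quad\phi'(0)=0 .
\]
The solution is even. For $k\neq0$ it is $2\pi$-periodic if $\int_0^\pi(S-c)^2\phi\,dy_3=0$. At $k=0$ this equation reads $\pi c^2+\int_0^\pi S^2=0$, and it has a simple root with $\im c>0$. Hence it has a root with $\im c>0$ for some small rational $k>0$. Multiplying $S$ and $c$ by a large constant, we may assume that $k\im c\ge6\gamma_0$.

Let $\mathbf k=(k_1,k_2,0)$ be any of the infinitely many rational vectors with $|\mathbf k|=k$ and $k_1\ge k/2$. Put $\lambda=-ik_1c$ and
\[
m_\lambda=e^{i\mathbf k\cdot y}\Big(ik_1(S-c)\phi\,e_3-S'\phi\,e_1-\frac{k_1}{k^2}(S-c)\phi'\,\mathbf k\Big),\qquad
p=e^{i\mathbf k\cdot y}\frac{k_1^2}{k^2}(S-c)^2\phi' .
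\]
Substitution shows that $\dv m_\lambda=0$ and
\[
(\lambda+S\partial_1)m_\lambda+S'(m_\lambda)_3e_1+\nabla p=0 .
\]
Also $m_\lambda(0)=-ik_1c\,e_3$ and $\re\lambda=k_1\im c\ge3\gamma_0$.
\end{proof}

\begin{corollary}\label{c:dense}
The functions $\re(\alpha e^{\lambda t})$, with $\alpha\in\mathbb C$ and $\lambda\in\Lambda$, span a dense subspace of the real space $L^2((-\infty,0),e^{-4\gamma_0t}dt)$.
\end{corollary}

\begin{proof}
If $Y$ is orthogonal to all of them, then $\int_{-\infty}^0Y(t)e^{(\lambda-4\gamma_0)t}dt$ is holomorphic for $\re\lambda>2\gamma_0$ and vanishes on $\Lambda$. Since $\Lambda$ has an accumulation point there, $Y=0$.
\end{proof}

\subsection{The resolvent at small viscosity}

\begin{lemma}\label{l:res}
Fix $S$ and $N$. For each integer $s\ge0$, the resolvent $(\zeta+\mathcal G_0)^{-1}$ on $H^s$ is meromorphic in $\re\zeta>0$. For every $\gamma>0$ outside a countable set, $(\zeta+\mathcal G_\varepsilon)^{-1}$ is bounded on $L^2$ uniformly for $\re\zeta=\gamma$ and small $\varepsilon$.
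\end{lemma}

\begin{proof}
The scalar operator $T=\zeta+S\partial_1-\varepsilon\Delta$ has an inverse of norm at most $1/\re\zeta$ on $L^2$. It commutes with $\partial_1$ and $\partial_2$, and its commutator with $\partial_3$ is $S'\partial_1$. By induction and duality, $T^{-1}$ is bounded on $H^s$ for every integer $s$, uniformly for $\re\zeta\ge\gamma$ and $0\le\varepsilon\le1$. Testing on smooth functions, we see that $T^{-1}$ is strongly continuous in $(\zeta,\varepsilon)$ and tends strongly to zero as $|\zeta|\to\infty$, uniformly in $\varepsilon$.

The equation $(\zeta+\mathcal G_\varepsilon)v=f$ is equivalent to
\[
Tv+S'v_3e_1+\nabla p=f,\qquad \Delta p=-2S'\partial_1v_3 .
\]
So $v$ is recovered from $v_3$ and $f$ by operators that are uniformly bounded on $H^s$. Applying $\Delta$ to the third component gives $T\Delta v_3-S''\partial_1v_3=\Delta f_3$, that is,
\[
(I-K)\Delta v_3=T^{-1}\Delta f_3,\qquad K=T^{-1}S''\partial_1\Delta^{-1}.
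\]
The operator $S''\partial_1\Delta^{-1}$ is compact on the functions of zero mean in $H^{s-2}$. Therefore $K$ is compact, is norm continuous in $(\zeta,\varepsilon)$, and tends to zero in norm as $|\zeta|\to\infty$. The analytic Fredholm theorem gives the first statement. The second follows by continuity on any line $\re\zeta=\gamma$ that avoids the poles of $(I-K)^{-1}$ at $\varepsilon=0$.
\end{proof}

\section{A singular solution on the attractor}

Fix $h$, $g_0$, $r$, and $Y_z$ as in Lemma~\ref{l:steer}, and extend $Y_z$ by zero to $t<-1$. Below, $z$ ranges over the ball $|z|\le r$ in $Z$, and all estimates are uniform in $z$. The remaining parameters are chosen in this order: $\gamma_0$ and $\epsilon_0$; the shear profile, the paths $X_z$, and $N$; the exponent $\gamma\in[\gamma_0,2\gamma_0]$; and finally a large number $L$. The box will be $\T_{NL}$.

\subsection{The flow near the origin}

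Let $\omega(t)=\min(1,|t|)$. For tensor fields on $\R^3\times(-\infty,0)$ put
\[
\|F\|_\St=\|F\|_{L^2_\gamma}+\|\omega^\beta\nabla F\|_{L^2_\gamma}.
\]
Given a smooth path $X(t)$, we consider on $\R^3$ the equation
\begin{equation}\label{e:inner}
\partial_tv-\Delta v+P\big(\dot X\partial_3v+v\cdot\nabla v-g_0-\dv F\big)=0 .
\end{equation}
A tilde will denote the moving frame, $\tilde v(x,t)=v(x+X(t)e_3,t)$. In this frame \eqref{e:inner} becomes the NSE with the force $g_0(\cdot+Xe_3)+\dv\tilde F$. We assume that
\begin{equation}\label{e:small}
\|e^{-2\gamma_0t}(X-Y_z)\|_{L^2(-\infty,0)}\le\epsilon_0,\qquad\|F\|_\St\le\epsilon_0 .
\end{equation}
Note that $\|g_0(\cdot+Xe_3)-g_0(\cdot+Y_ze_3)\|_2\le C|X-Y_z|$.

For $t<-1$ we look for $\tilde v=h+\xi$, where
\[
\partial_t\xi-\Delta\xi+P\big(\{h,\xi\}+\xi\cdot\nabla\xi\big)=P\big(g_0(\cdot+Xe_3)-g_0+\dv\tilde F\big).
\]
The linear part, with right side $f$, satisfies
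\[
\frac d{dt}\|\xi\|_{H^1}^2+\|\nabla\xi\|_{H^1}^2\le C_h\|\xi\|_{H^1}^2+C\|f\|_2^2 .
\]
Fix $\gamma_0\ge C_h+1$. Then the linear problem on $(-\infty,-1]$ has a solution operator from $L^2_\gamma$ to $\Y$, bounded uniformly for $\gamma\in[\gamma_0,2\gamma_0]$. For small $\epsilon_0$, the contraction principle gives a solution with $\|\xi\|_\Y\le C\epsilon_0$.

For $-1\le t<0$ we put $\tilde v=U+\varphi(b)$, where
\[
b=\Ht\big(h+\xi(-1)-U(-1)\big)+\Du\big[g_0(\cdot+Xe_3)+\dv\tilde F\big].
\]
Since $\|b-b_z\|_\X\le C\epsilon_0$, we can fix $\epsilon_0$ so that \eqref{e:small} implies $b\in\mathcal O$ and $|\Phi(b)-z|\le r$.

Now take $S$ and $\Lambda$ from Lemma~\ref{l:modes}. The family $Y_z$ is compact. By Corollary~\ref{c:dense}, its orthogonal projection onto a suitable finite-dimensional space gives paths
\[
X_z(t)=\re\sum_{\lambda\in\Lambda_0}\alpha_\lambda(z)e^{\lambda t}
\]
that satisfy \eqref{e:small}, with $\Lambda_0\subset\Lambda$ finite and $\alpha_\lambda$ continuous. Choose $N$ so that all $m_\lambda$ with $\lambda\in\Lambda_0$ are defined on $\T_N$. Then choose $\gamma\in[\gamma_0,2\gamma_0]$ as in Lemma~\ref{l:res}.

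We write $v=v(z,F)$ and $\Psi(z,F)=\Phi(b)$ for the objects constructed above with $X=X_z$. The field $v$ solves \eqref{e:inner} for $t\ne-1$, and $\tilde v$ jumps by $-\Psi$ at $t=-1$. The map $\Psi$ is continuous, and
\begin{equation}\label{e:Psi}
|\Psi(z,F)-z|\le r .
\end{equation}
To cut $v$ off we need a vector potential and a bound at infinity. Put
\[
\Sigma=F-\dot X_z\,v\otimes e_3-v\otimes v+h\otimes h,\qquad \mathcal R=\curl(-\Delta)^{-1}\dv,
\]
and, with space-time norms taken over $\{|x|\ge\rho,\ t<0\}$,
\[
n_\rho(v)=\|e^{-\gamma t}v\|_{L^6}+\|e^{-\gamma t}\nabla v\|_{L^3}.
\]

\begin{lemma}\label{l:inner}
We have $v=h+\curl a$, where $\partial_ta-\Delta a=\mathcal R\Sigma$ for $t\neq-1$. As functions of $F$ in the ball $\|F\|_\St\le\epsilon_0$, the fields $v$, $\Sigma$, and $a$ are bounded and Lipschitz in the respective norms
\[
\sup_{t<0}\omega(t)^{1/4}\|v(t)\|_{H^1},\qquad \|\Sigma\|_{L^2_\gamma},\qquad\|a\|_\Y .
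\]
Moreover, $n_0(v(z,F)-v(z,F'))\le C\|F-F'\|_\St$, and $n_\rho(v(z,0))\to0$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
The maps $F\mapsto\xi\in\Y$ and $F\mapsto\varphi(b)\in\X$ are bounded and Lipschitz. With \eqref{e:U}, this gives the bound for $\nabla v$. For $t\ge-1$ we use Duhamel's formula, starting from $\tilde v(-1+)\in H^1$, together with
\[
\|e^{(t-s)\Delta}P(\tilde v\cdot\nabla\tilde v)\|_2\le C(t-s)^{-1/4}\|\tilde v\|_6\|\nabla\tilde v\|_2\le C(t-s)^{-1/4}|s|^{-1/2}.
\]
It shows that $v$ is bounded in $L^\infty_tL^2_x$. Hence $\|v\otimes v\|_2\le C|t|^{-3/8}$ for $t\ge-1$, which is square integrable. For $t<-1$ the field $v-h$ is bounded in $\Y$, because $X_z$ decays like $e^{3\gamma_0t}$. So $\Sigma$ is bounded in $L^2_\gamma$.

Equation \eqref{e:inner} reads $(\partial_t-\Delta)(v-h)=P\dv\Sigma=\curl\mathcal R\Sigma$. Define $a$ by Duhamel's formula from $t=-\infty$ with the source $\mathcal R\Sigma$, adding at $t=-1$ the jump $\curl(-\Delta)^{-1}(v(-1+)-v(-1-))$. This jump is bounded in $H^1$, because $Z\subset\mathcal V$ is finite-dimensional. Since $\mathcal R$ is bounded on $L^2$, the heat estimates bound $a$ in $\Y$, and $\curl a=v-h$ by uniqueness. All these estimates are linear or bilinear, so they apply to differences as well.

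The norm $n_0$ is controlled by $\Y$. On $[-1,0)$ it is also controlled by $\X$: the norms of $\varphi$ in $L^6(I_n\times\R^3)$ and of $\nabla\varphi$ in $L^3(I_n\times\R^3)$ are at most $C|I_n|^{1/12}\mu^{-2\beta n}\|\varphi\|_\X$, and $\beta<1/12$. This gives the Lipschitz bound in $n_0$. For $F=0$, the fields $\xi$ and $\varphi(b)$ range over compact sets as $z$ varies. The last claim then follows from \eqref{e:U}, since $h$ has compact support and the paths $X_z$ are bounded.
\end{proof}

\subsection{The flow in the box}

On $\T_{NL}$ consider the shear flow
\[
W(x)=LS(x_3/L)e_1 .
\]
It vanishes for $|x_3|\le L$, and $\nabla W$ and $\nabla^2W$ are bounded uniformly in $L$.

\begin{lemma}\label{l:outer}
For large $L$ there are divergence-free fields $G_z$ of zero mean on $\T_{NL}\times(-\infty,0]$ and linear operators $\mathcal K_z:L^2_\gamma\to\Y$, both continuous in $z$, with the following properties. The constants do not depend on $L$.
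\begin{enumerate}
\item[(a)] $|G_z|+L|\nabla G_z|+L^2|\nabla^2G_z|\le Ce^{3\gamma_0t}$, and $|G_z(0,t)-\dot X_z(t)e_3|\le CL^{-1}e^{3\gamma_0t}$.
\item[(b)] $E_0=P\big(\partial_tG_z-\Delta G_z+\{W,G_z\}+G_z\cdot\nabla G_z\big)$ satisfies $\|E_0\|_{L^2_\gamma}\le CL^{-1/2}$.
\item[(c)] $\|\mathcal K_z\|\le C$, and $w=\mathcal K_zf$ solves $\partial_tw-\Delta w+P\{W+G_z,w\}=Pf$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\T_N$ let $m^1=\re\sum_{\Lambda_0}\alpha_\lambda(z)e^{\lambda t}m_\lambda$. Then $\partial_tm^1+\mathcal G_0m^1=0$ and $m^1(0,t)=\dot X_z(t)e_3$. The field $-P(m^1\cdot\nabla m^1)$ is a finite sum of terms $e^{\sigma t}f$ with $f$ smooth and $\re\sigma\ge6\gamma_0$. By Lemma~\ref{l:res}, for each such term the residue
\[
\operatorname*{Res}_{\zeta=\sigma}\ \frac{e^{\zeta t}}{\zeta-\sigma}(\zeta+\mathcal G_0)^{-1}f
\]
is $e^{\sigma t}$ times a polynomial in $t$ with values in $H^6$, and it solves $\partial_tm+\mathcal G_0m=e^{\sigma t}f$. Summing and taking the real part, we obtain $m^2$ with $\partial_tm^2+\mathcal G_0m^2=-P(m^1\cdot\nabla m^1)$. Put
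\[
G_z(x,t)=m^1(x/L,t)+L^{-1}m^2(x/L,t).
\]
Then (a) holds. Modulo a gradient, the residual in (b) is pointwise $O(L^{-2}e^{3\gamma_0t})$. The box has volume $CL^3$, so (b) follows.

For (c), first omit $G_z$. In the variable $y=x/L$ the equation is $\partial_tw+\mathcal G_\varepsilon w=Pf$ with $\varepsilon=L^{-2}$. Extend $f$ by zero to $t>0$, and take the Fourier transform of $e^{-\gamma t}f$ in time. Lemma~\ref{l:res} and Plancherel's theorem give a solution with $\|w\|_{L^2_\gamma}\le C\|f\|_{L^2_\gamma}$. The $H^1$ energy estimate
\[
\frac d{dt}\|w\|_{H^1}^2+\|\nabla w\|_{H^1}^2\le C\big(\|w\|_{H^1}^2+\|f\|_2^2\big)
\]
involves $W$ only through $\nabla W$ and $\nabla^2W$. With interpolation it yields $\|w\|_\Y\le C\|f\|_{L^2_\gamma}$.

By (a), the term $\{G_z,w\}$ is a small perturbation on $(-\infty,t_0]$ for some fixed $t_0<0$, and there it is restored by a Neumann series. We continue the solution forward to $[t_0,0]$ using the same energy estimate, with $W+G_z$ in place of $W$, and Gronwall's inequality.
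\end{proof}

\subsection{Gluing}

\begin{lemma}\label{l:glue}
Let $L$ be large, and let $\delta\in V\cap H^2(\T_{NL})^3$ be small in $H^2$. Put
\[
\bar u=W+h+\delta,\qquad g=-\Delta\bar u+P(\bar u\cdot\nabla\bar u).
\]
Then \eqref{NSE} has a regular solution $u$ on $(-\infty,0)$ with $\|u(t)-\bar u\|_{H^1}\le Ce^{\gamma t}$ for $t\le-1$. For some $z$ and $F$ with $\Psi(z,F)=0$, and a cutoff $\chi$ equal to one near the path $X_ze_3$, the difference $u-\chi v(z,F)$ is bounded in $H^1$.
\end{lemma}

\begin{proof}
Let $\rho=\sqrt L$. Take a cutoff $\chi(x)=\chi_0(x/\rho)$ that equals one for $|x|\le\rho$ and vanishes for $|x|\ge2\rho$, and put $\chi_1(x)=\chi(x/2)$. For large $L$ we have $\chi=1$ on the support of $h$, and $W=0$ on the support of $\chi_1$. With $v=v(z,F)$ and $a$ from Lemma~\ref{l:inner}, put
\[
v_\chi=h+\curl(\chi a)=\chi v+q,\qquad q=\nabla\chi\times a .
\]
We regard $v_\chi$ as a field on $\T_{NL}$. It is divergence free and has zero mean, and $\|q\|_\Y\le C/\rho$.

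Write $P\dv\Sigma=\dv\Sigma-\nabla p$ on $\R^3$, with $\|p\|_2\le C\|\Sigma\|_2$. From the equation for $a$ we find, modulo a gradient and for $t\ne-1$,
\[
\partial_tv_\chi-\Delta v_\chi+\{G_z,v_\chi\}+v_\chi\cdot\nabla v_\chi-g_0=\dv(\chi F)+E_1+E_2+E_3,
\]
where
\begin{align*}
E_1&=\dot X_z\partial_3q+\nabla\chi\times\mathcal R\Sigma-\curl(2\nabla\chi\cdot\nabla a+a\Delta\chi)-\Sigma\nabla\chi+p\nabla\chi,\\
E_2&=\dv(v_\chi\otimes v_\chi-\chi\,v\otimes v),\\
E_3&=(G_z-\dot X_ze_3)\cdot\nabla v_\chi+v_\chi\cdot\nabla G_z .
\end{align*}
We look for the solution in the form
\[
u=W+\delta+G_z+v_\chi+w .
\]
Since $\{W,v_\chi\}=\{W,h\}=0$, equation \eqref{NSE} holds for $t\neq-1$ provided that
\begin{equation}\label{e:fix}
\begin{split}
F&=-\chi_1(v\otimes w+w\otimes v),\\
w&=-\mathcal K_z\Big(\sum_{j=0}^3E_j+\dv(q\otimes w+w\otimes q)+w\cdot\nabla w+\{\delta,\,G_z+v_\chi-h+w\}\Big).
\end{split}
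\end{equation}
Indeed, the first equation gives $\dv(\chi F)+\{v_\chi,w\}=\dv(q\otimes w+w\otimes q)$.

Denote the right sides of \eqref{e:fix} by $F^+$ and $w^+$. We estimate them for $(F,w)$ in a small ball of $\St\times\Y$. By \eqref{e:sob} and Lemma~\ref{l:inner},
\[
\|F^+\|_2\le C\omega^{-1/4}\|w\|_{H^1},\qquad
\|\nabla F^+\|_2\le C\omega^{-1/4}\|w\|_{H^1}^{1/2}\|w\|_{H^2}^{1/2}.
\]
Since $|t|^{\beta-1/4}\in L^4(-1,0)$, it follows that $\|F^+\|_\St\le C_1\|w\|_\Y$, with $C_1$ independent of $L$. In the same way, $F^+$ is Lipschitz with constant $C_1$ in $w$ and with constant $C\|w\|_\Y$ in $F$.

By Lemmas~\ref{l:inner} and~\ref{l:outer}(a), the terms $E_1$ and $E_3$, and their Lipschitz constants in $F$, are $O(1/\rho+\rho/L)$ in $L^2_\gamma$. The tensor in $E_2$ is quadratic in $(v,q)$ and is supported in $\rho\le|x|\le2\rho$. H\"older's inequality therefore gives
\[
\|E_2\|_{L^2_\gamma}\le C\big(n_\rho(v)+\|q\|_\Y\big)^2\le C\big(o(1)+\|F\|_\St\big)^2,
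\]
with Lipschitz constant $C(o(1)+\|F\|_\St)$. Here $o(1)$ refers to $L\to\infty$. The term containing $\delta$ and its Lipschitz constant are $O(\|\delta\|_{H^2})$, because $v_\chi-h=\curl(\chi a)$ and its gradient are controlled in $L^2_\gamma$ by $\|a\|_\Y$.

Now use the norm $\|F\|_\St+4C_1\|w\|_\Y$. On the ball of radius $\epsilon$, the map $w^+$ has norm at most $C(\epsilon^2+o(1)+\|\delta\|_{H^2})$ and Lipschitz constant at most $C(\epsilon+o(1)+\|\delta\|_{H^2})$. Fix a small $\epsilon\le\epsilon_0$, and then take $L$ large and $\delta$ small. The map $(F,w)\mapsto(F^+,w^+)$ is then a contraction of this ball, uniformly in $z$.

For fixed $(F,w)$ the map is continuous in $z$. This follows from the continuity of $\xi$, $\varphi(b)$, $X_z$, $G_z$, and $\mathcal K_z$, and from dominated convergence in time for the terms that contain a translation by $X_z(t)$. So its fixed point $(F_z,w_z)$ depends continuously on $z$.

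By \eqref{e:Psi}, the map $z\mapsto z-\Psi(z,F_z)$ sends the ball $|z|\le r$ into itself. Brouwer's theorem gives $z$ with $\Psi(z,F_z)=0$. For this $z$, neither $v$ nor $a$ jumps at $t=-1$, so $u$ is a regular solution on $(-\infty,0)$. The stated bounds follow from the form of $u$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Fix $L$ as in Lemma~\ref{l:glue}. We first show that the forces in that lemma cover an open set. The map $\bar u\mapsto-\Delta\bar u+P(\bar u\cdot\nabla\bar u)$ is smooth from $V\cap H^2$ to $H$. Its derivative at $s(W+h)$ is
\[
-\Delta+sP\{W+h,\cdot\}.
\]
The second term is compact, so this operator is invertible for all $s$ outside a discrete set. Take such an $s$ close to $1$ and apply the inverse function theorem.

Let $g$ belong to the resulting open set, and let $u$ be given by Lemma~\ref{l:glue}. Then (a) holds. For $-1\le t<0$ we have $\tilde v=U+\varphi$, with $\|\nabla\varphi(t)\|_2\le C|t|^{-\beta}$. The upper bound in (b) follows from \eqref{e:U}. For the lower bound, choose $t_0<0$ with $U(t_0)\ne0$. Along $t=\mu^{2n}t_0$,
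\[
|t|^{1/4}\|\nabla U(t)\|_{L^2(|x|<1)}\to|t_0|^{1/4}\|\nabla U(t_0)\|_2>0 .
\]

The solution $u$ satisfies the energy equality on $(-\infty,0)$ and has a weak limit $u(0)$ in $H$. Continue it from $u(0)$ by a Leray-Hopf solution that satisfies the energy inequality from $t=0$. Since $\|u(0)\|_2\le\lim_{t\to0-}\|u(t)\|_2$, the result is a Leray-Hopf solution on $\R$, and it is bounded in $H$. Hence $u(t)\in\Aw$ for all $t$.

It remains to prove (c). Suppose that $u(0)\in L^3$. Then the weak limit $\tilde v(0)$ belongs to $L^3$ near the origin. Rescale $\tilde v$ as in the proof of Lemma~\ref{l:codim}, now for all $t\in[-1,0]$, and call the result $\tilde v_n$. Then
\[
\|\tilde v_n(t)-U(t)\|_6\le C\theta^n|t|^{-\beta}\quad\text{for } t<0,\qquad \tilde v_n(0)\to0\quad\text{in } L^3_{\rm loc},
\]
and the rescaled forces tend to zero in $L^1(-1,0;L^2)$. Test the equation for $\tilde v_n$ on $[t,0]$ against $\psi\in\mathcal V$, and use $\|\tilde v_n(s)\|_6\le C|s|^{-1/4}$. In the limit $n\to\infty$ we obtain
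\[
\Big|\int U(t)\cdot\psi\,dx\Big|\le C_\psi|t|^{1/2}.
\]
Thus $\Omega=\curl U$ tends to zero as $t\to0$, in distributions and, by \eqref{e:U}, locally uniformly in $|x|\ge1$.

In the region $|x|>1$, $-1<t<0$, the field $\Omega$ is bounded together with $\nabla\Omega$, $\nabla^2\Omega$, and $\partial_t\Omega$, and it satisfies
\[
|\partial_t\Omega-\Delta\Omega|\le C(|\Omega|+|\nabla\Omega|).
\]
By the backward uniqueness theorem of Escauriaza, Seregin, and \v Sver\'ak \cite{ESS}, such a field vanishes in the region if it vanishes there at $t=0$. Bounded mild solutions are analytic in $x$, so $\Omega=0$ on $\R^3\times(-1,0)$. Then $U$ is harmonic and decays at infinity, hence it vanishes for $-1<t<0$. By self-similarity $U=0$, a contradiction. \qed

\begin{remark}
Self-similarity was used to produce the singularity, but not to reach the attractor. If $U\in C([-1,0];H^2(\R^3))$ is any regular unforced solution, then Lemma~\ref{l:codim} holds with $Z=\{0\}$ by Gronwall's inequality, and the construction of $u$ is unchanged. Taking $\eta$ and $\epsilon_0$ small, and $\kappa$ and $L$ large, we obtain an unconditional statement: for every $\epsilon>0$ there are a box, a smooth steady force, a solution $u$ on $\Aw$, and a path $X$ such that
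\[
\sup_{-1\le t\le-1/2}\ \int_{|x|<1/\epsilon}\big|\nabla u(x+X(t)e_3,t)-\nabla U(x,t)\big|^2\,dx\le\epsilon .
\]
\end{remark}

\begin{remark}
By (b), the solution in Theorem~\ref{t:main} belongs to $L^4(-1,0;L^4)$, so it satisfies the energy equality up to $t=0$. The theorem is therefore consistent with the strong continuity hypothesis of \cite{CF}. It shows that, if a self-similar singularity exists, this hypothesis cannot be verified in general by proving regularity on the attractor.
\end{remark}

\end{document}
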